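\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
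\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A sharp torsion bound and Berger's Conjecture]{A sharp bound for torsion in differentials, and Berger's Conjecture for complete domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\m,\kk)$ be a reduced one-dimensional complete local ring of equicharacteristic $0$, with embedding dimension $n$ and minimal reduction $x$. We prove a sharp lower bound for the length of the torsion of the universally finite module of differentials $\Omega_R$. It gives Berger's conjecture when the conductor contains $\m^4$ and the reduced type is less than $\binom n2$. We construct counterexamples with conductor $\m^4$ and reduced type exactly $\binom n2$. We also prove the conjecture for Gorenstein rings with $\m^7\subseteq(x)$ and $n\geq6$. Finally, we construct a singular complete local \emph{domain} with residue field $\mathbb Q$ for which $\Omega_R$ is torsion-free. These results extend work of Huneke, Maitra and Mukundan, and of Gao.
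\end{abstract}
\maketitle

\section{Introduction}

This paper locates the first power of the maximal ideal at which a conjecture of R.~Berger \cite{Berger63} breaks down. Let $(R,\m,\kk)$ be a reduced one-dimensional complete local algebra over a perfect field $\kk$. The conjecture predicts that the torsion submodule $\tau(\Omega_R)$ of the universally finite module of differentials is nonzero whenever $R$ is singular.

Many cases are known; see \cite{Berger63,Scheja,Herzog78,Ulrich81,Guttes,CGW,HMM,MM} and the survey \cite{Berger94}. The ones that concern us compare powers of $\m$ with the conductor $\cC_R$ and with a minimal reduction $x$ of $\m$, in characteristic $0$. G\"uttes \cite{Guttes} settled the case $\m^4\subseteq(x)$, and Corti\~nas, Geller and Weibel \cite{CGW} the case $\m^3\subseteq\cC_R$. Put $n=\edim R$. Huneke, Maitra and Mukundan \cite{HMM} introduced the \emph{reduced type} $s(R)=\dim_\kk(\cC_R,x)/(x)$. For domains over an algebraically closed field they proved the conjecture when $\m^4\subseteq(\cC_R,x)$ and $2s(R)\leq n(n-3)$, and also when $R$ is Gorenstein with $\m^6\subseteq(x)$ and $n\geq6$.

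Gao \cite{Gao} recently disproved the conjecture in characteristic $0$. That example has conductor $\m^{32}$ and embedding dimension $1+(2^{32}-1)^2$. Its completion has many branches, and the case of complete local domains is left open in \cite{Gao}.

Our first result strengthens the main theorem of \cite{HMM}. We write $\ell$ for length.

\begin{theoremx}\label{A}
Let $\kk$ be a field of characteristic $0$ and $(R,\m,\kk)$ a reduced one-dimensional complete local $\kk$-algebra with $n=\edim R\geq2$. Let $x$ be a minimal reduction of $\m$. Then
\begin{equation}\label{bound}
\ell(\tau(\Omega_R))\geq\binom n2-\ell\Big(\frac{\m^4+x\m^2}{x\m^2}\Big).
\end{equation}
Moreover, $\tau(\Omega_R)\neq0$ in each of the following cases:
\begin{enumerate}
\item $\m^4\subseteq\cC_R+x\m^2$ and $2s(R)<n(n-1)$;
\item $\m^4\subseteq(\cC_R,x)$, $n\geq4$ and $2s(R)\leq n(n-3)+4$;
\item $R$ is Gorenstein, $\m^7\subseteq(x)$ and $n\geq6$;
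\item $R$ is Gorenstein and $\m^6\subseteq(x)$.
\end{enumerate}
\end{theoremx}

For reduced rings, both \eqref{bound} and the numerical condition in (1) are optimal.

\begin{theoremx}\label{B}
Let $\kk$ be a field of characteristic $0$ or at least $7$. Let $n=2^m$ with $m\geq16$, and let $n-1\leq s\leq\binom n2$. There is a reduced one-dimensional complete local $\kk$-algebra $(R,\m,\kk)$ with
\[
\edim R=n,\qquad \cC_R=\m^4,\qquad s(R)=s,\qquad \ell(\tau(\Omega_R))=\binom n2-s.
\]
In particular, $s=\binom n2$ gives a counterexample to Berger's conjecture.
\end{theoremx}

This lowers Gao's exponent from $32$ to $4$, which in characteristic $0$ is the least possible by \cite{CGW}. These rings satisfy $\m^5\subseteq(x)$, so the exponent in G\"uttes' theorem is optimal as well. Theorem~\ref{B} also disproves the conjecture in every characteristic $p\geq7$. Our last result concerns domains.

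\begin{theoremx}\label{C}
Let $\kk$ be a field of characteristic $0$ with infinitely many square classes, for example $\kk=\mathbb Q$. There is a singular one-dimensional complete local $\kk$-algebra $(R,\m,\kk)$ which is a domain, with $\cC_R=\m^7$, such that $\Omega_R$ is torsion-free.
\end{theoremx}

We do not decide the conjecture for complete domains whose residue field is \emph{algebraically closed}; see Remark~\ref{open}.

Theorem~\ref{A} follows G\"uttes' strategy of estimating the length of $0:_{\Omega_R}x$. Theorems \ref{B} and \ref{C} use Gao's mechanism of perturbing a cone over a finite scheme, together with the subspace lattice rings of Lopatkin \cite{Lop}. What is new in them is the choice of the finite schemes and of the perturbations.

Section~\ref{prelim} fixes notation. Section~\ref{modx} studies $\Omega_R/x\Omega_R$. Section~\ref{construction} describes the rings from which the examples are drawn and computes their torsion. The three theorems are proved in Section~\ref{main}.

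\section{Setting and Preliminaries}\label{prelim}

Throughout, $R=P/I$ is reduced of dimension one. Here $P=\kk\ps{X_1,\dots,X_n}$ has maximal ideal $\n$, $I\subseteq\n^2$ and $n\geq2$. We write $\overline R$ for the normalization of $R$.

\subsection{The Module of Differentials}
Let $\Omega_P=\bigoplus P\,dX_i$. Then $\Omega_R=\Omega_P/(I\Omega_P+P\,dI)$; see \cite{Kunz}. The Leibniz rule gives
\begin{equation}\label{leibniz}
I\Omega_P+P\,dI=I\Omega_P+dI.
\end{equation}
Exterior differentiation followed by reduction modulo $\m$ defines a $\kk$-linear map
\begin{equation}\label{wedge}
\Omega_R\longrightarrow{\textstyle\bigwedge^2}(\m/\m^2).
\end{equation}
It vanishes on $dR$ and sends $f\,dg$ to $\bar f\wedge\bar g$ for $f,g\in\m$.

For a standard graded $\kk$-algebra $G$ we use the \emph{cubic gradient}
\[
\nabla_G:\Sym^3G_1\longrightarrow G_2\otimes_\kk G_1,\qquad uvw\longmapsto uv\otimes w+uw\otimes v+vw\otimes u.
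\]

\subsection{The Conductor}
The conductor $\cC_R$ is the largest ideal of $\overline R$ contained in $R$. A minimal reduction $x$ of $\m$ is a nonzerodivisor with $\m\overline R=x\overline R$. In particular $x^j\notin\m^{j+1}$ for all $j$, and we take $x$ to be the image of $X_1$.

\subsection{Computing Torsion}
In characteristic $0$, the module $\Omega_R$ has rank one at each minimal prime, and $\tau(\Omega_R)=\ker(\Omega_R\to\Omega_{\overline R})$. The function $M\mapsto\ell(M/xM)-\ell(0:_Mx)$ is additive on finitely generated modules and vanishes on those of finite length. It therefore takes the same value on $\Omega_R$ and on $R$, so
\begin{equation}\label{herbrand}
\ell(\tau(\Omega_R))\geq\ell(0:_{\Omega_R}x)=\ell(\Omega_R/x\Omega_R)-\ell(R/xR).
\end{equation}

\section{Differentials modulo a minimal reduction}\label{modx}

In this section $\kk$ has characteristic $0$ and $x$ is a minimal reduction of $\m$.

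\begin{notation}\label{invariants}
Let $A=R/xR$, with maximal ideal $\m_A$ and embedding dimension $\nu=n-1$. Let $\nabla$ be the cubic gradient of $\gr_{\m_A}A$. Let $\rho$ be the length of the submodule $\m\,dx$ of $\Omega_R/x\Omega_R$, and put
\[
\kappa=\dim_\kk\ker(d:\m_A\to\Omega_A),\qquad \mu=\dim_\kk\frac{(\m^4:x)+\m^2}{\m^2}.
\]
\end{notation}

\begin{proposition}\label{count}
$\displaystyle \ell(\tau(\Omega_R))\geq\binom\nu2+\rho+\dim\coker\nabla-\kappa$.
\end{proposition}

\begin{proof}
The kernel of the surjection $\Omega_R/x\Omega_R\to\Omega_A$ is generated by $dx$. It has length $\rho+1$, because $dx\notin\m\Omega_R$. Also $\dim dA=\ell(A)-1-\kappa$. So \eqref{herbrand} gives
\[
\ell(\tau(\Omega_R))\geq\rho+\dim(\Omega_A/dA)-\kappa.
\]
The space $\Omega_A/dA$ surjects onto $\Omega_{A'}/dA'$ for the graded algebra $A'=A/\m_A^3$. By \eqref{leibniz}, the latter is the cokernel of $d:\Sym A'_1\to A'\otimes A'_1$. Its components of degrees two and three are $\bigwedge^2A'_1$ and $\coker\nabla$.
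\end{proof}

We bound $\kappa$ and $\rho$ by means of the Euler operator. The first inequality below also follows from \cite[Lemma 3.3]{Lop}.

\begin{lemma}\label{kappa}
We have $\kappa\leq\ell(\m_A^4)$ and $\kappa\leq\ell(\m_A^5)+\dim\ker\nabla$.
\end{lemma}

\begin{proof}
Write $A=\kk\ps{X_2,\dots,X_n}/J$. Let $K$ be the space of power series without constant term all of whose partial derivatives lie in $J$. By \eqref{leibniz}, $K$ maps onto $\ker(d:\m_A\to\Omega_A)$. If $F\in K$ has order $j$, then $\sum X_i\partial_iF\in J$, and $jF-\sum X_i\partial_iF$ has order greater than $j$. So the image of $F$ lies in $\m_A^{j+1}$.

Elements of $J$ have order at least two, so $j\geq3$. This gives the first inequality. The cubic part of each $F\in K$ lies in $\ker\nabla$, and if it vanishes then the image of $F$ lies in $\m_A^5$. This gives the second.
\end{proof}

\begin{lemma}\label{lift}
Let $f\in\m$ satisfy $df\in x\Omega_R$. Then $f$ has a lift $F\in\n^2$ whose partial derivatives all lie in $(X_1)+I$, and whose quadratic part is $cX_1^2$ for some $c\in\kk$. Moreover $f\in\kk x^2+x\m^2+\m^4$.
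\end{lemma}

\begin{proof}
By \eqref{leibniz}, we can change any lift of $f$ by an element of $I$ so that its partial derivatives lie in $(X_1)+I$. The resulting $F$ has no linear part. The partial derivatives of its quadratic part are multiples of $X_1$, so that part is $cX_1^2$. Put $F'=F-cX_1^2\in\n^3$. Its partial derivatives lie in $((X_1)+I)\cap\n^2=X_1\n+I$. Hence $\sum X_i\partial_iF'\in X_1\n^2+I$, while $3F'-\sum X_i\partial_iF'\in\n^4$.
\end{proof}

\begin{lemma}\label{rho}
We have $\rho\geq\nu-\mu$. If $n\geq4$, then also $\rho\geq2$.
\end{lemma}

\begin{proof}
Let $y\in\m$ with $y\,dx\in x\Omega_R$. Then $d(xy)\in x\Omega_R$, so Lemma~\ref{lift} gives
\begin{equation}\label{xy}
xy\in\kk x^2+x\m^2+\m^4.
\end{equation}
Thus $y\in\kk x+\m^2+(\m^4:x)$, which proves the first assertion.

Now let $n\geq4$ and $B=R[\m/x]$. This is a finite birational extension of $R$, so $\dim_\kk B/xB=\ell(R/xR)\geq4$. The image $W$ of $\m/x$ in $B/xB$ is a quotient of $\m/\m^2$. It contains $1$ and generates $B/xB$ as a $\kk$-algebra, so $\dim W\geq2$. If $y$ satisfies \eqref{xy}, then the image of $y/x$ lies in $\kk$. Hence $\rho\geq\dim W-1$, and we may assume that $\dim W=2$.

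Choose generators $x,x_2,\dots,x_n$ of $\m$ such that $x_i/x$ maps to zero in $W$ for $i\geq3$. Let $\zeta$ be the image of $x_2/x$. Then $B/xB=\kk[\zeta]$, so $1,\zeta,\zeta^2,\zeta^3$ are linearly independent. The initial form of any element of $I$ vanishes at $(1,\zeta,0,\dots,0)$. Therefore:
\begin{equation}\label{plane}
\text{initial forms of $I$ of degree at most $3$ lie in }(X_3,\dots,X_n).
\end{equation}

Suppose that $(ax_2+bx_2^2)\,dx\in x\Omega_R$ with $a,b\in\kk$. Then $a\zeta\in\kk$, so $a=0$. If $b\neq0$, apply Lemma~\ref{lift} to $xx_2^2$, and write the lift as $F=X_1X_2^2+F''$ with $F''\in I$. The quadratic part of $F''$ is $cX_1^2$, so $c=0$ by \eqref{plane}. Write $\partial_1F=X_1\eta+\theta$ with $\theta\in I$, take parts of degree two, and set $X_3=\dots=X_n=0$. By \eqref{plane}, neither $F''$ nor $\theta$ contributes. We get $X_2^2\in(X_1)$, which is absurd. So $x_2\,dx$ and $x_2^2\,dx$ are linearly independent in $\Omega_R/x\Omega_R$.
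\end{proof}

\section{The rings $R(V,q)$}\label{construction}

\subsection{Perturbing a cone}
Fix $r\geq4$, and let $\kk$ have characteristic $0$ or greater than $r+1$. Let $E$ be a finite product of finite separable extensions of $\kk$. Let $V\subseteq E$ be a subspace of dimension $n$ containing $1$, and let $V^j\subseteq E$ be the span of all products of $j$ elements of $V$. Assume that $V^r=E$, and put $G=\bigoplus_{j\geq0}V^jt^j$. Let $q:V\to E$ be a linear map with
\begin{equation}\label{skew}
u\,q(v)+v\,q(u)\in V^{r-1}\qquad(u,v\in V).
\end{equation}
Put $x_v=vt+q(v)t^{r-2}$, and define
\begin{gather*}
R(V,q)=\kk\oplus\{x_v:v\in V\}\oplus\prod_{j\geq2}V^jt^j\ \subseteq\ E\ps t,\\
\Theta:{\textstyle\bigwedge^2}V\longrightarrow E/V^{r-1},\qquad u\wedge v\longmapsto u\,q(v)-v\,q(u).
\end{gather*}
The next statement is a version of Gao's criterion \cite[Proposition 2.3 and Lemma 4.1]{Gao}. We give a direct proof for complete rings, which also works in positive characteristic.

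\begin{proposition}\label{criterion}
The set $R=R(V,q)$ is a reduced one-dimensional complete local ring with residue field $\kk$, embedding dimension $n$ and normalization $E\ps t$. The element $x=x_1$ attached to $1\in V$ satisfies $\m^{r+1}=x\m^r$. Furthermore:
\begin{enumerate}
\item If $V^{r-1}$ contains no nonzero ideal of $E$, then $\cC_R=\m^r$ and $s(R)=\dim E/V^{r-1}$.
\item If $\nabla_G$ is surjective, then $\tau(\Omega_R)\cong\ker\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $R$ contains $t^rE\ps t$. Since $2r-4\geq r$, condition \eqref{skew} shows that it is closed under multiplication. Its associated graded ring for the $t$-adic filtration is $G$, which is generated in degree one. By successive approximation, $R=\kk\ps{x_v:v\in V}$ and $\m^j=R\cap t^jE\ps t$ for all $j$. In particular $\m^r=t^rE\ps t$. As $x/t$ is a unit of $E\ps t$, the first assertions follow.

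(1) An ideal of $E\ps t$ strictly containing $t^rE\ps t$ contains $\mathfrak at^{r-1}$ for a nonzero ideal $\mathfrak a$ of $E$. It is therefore not contained in $R$. So $\cC_R=\m^r=xt^{r-1}E\ps t$ and $\cC_R\cap xR=x\m^{r-1}$. The quotient of these two ideals is isomorphic to $E/V^{r-1}$.

(2) Let $\phi:\Omega_R\to E\ps t$ be the $R$-linear map with $\phi(df)=df/dt$. For $j\geq1$ put $M_j=\m^{j-1}\Omega_R/\m^j\Omega_R$. This is a quotient of $V^{j-1}\otimes V$. Taking the coefficient of $t^{j-1}$ in $\phi$ gives a surjection
\[
\phi_j:M_j\longrightarrow V^j,\qquad f\otimes v\longmapsto fv.
\]
Let $J_j$ be the kernel of $\Sym^jV\to V^j$. If $F\in J_j$, then $F$ evaluated at the $x_v$ lies in $\m^{j+1}$. So the gradient of $F$ is zero in $M_j$.

We claim that $\phi_j$ is bijective for $j\geq3$. Each element of $M_3$ is the gradient of a cubic $F$, and $\phi_3$ sends it to the image of $3F$. Hence $\phi_3$ is injective, and $uv\otimes w=uw\otimes v$ in $M_3$. Consequently, for $j\geq3$ the class of $v_1\cdots v_{j-1}\otimes v_j$ is symmetric in the $v_i$. It defines a surjection $\sigma_j:\Sym^jV\to M_j$, and we must show that $\sigma_j(J_j)=0$. For $j\leq r+1$ this holds because $j\sigma_j(F)$ is the gradient of $F$. Since $t$ is a nonzerodivisor on $G$ and $G/tG$ vanishes in degrees above $r$, the defining ideal of $G$ is generated in degrees at most $r+1$. So for $j>r+1$ we have $J_j=J_{j-1}V$, which $\sigma_j$ kills. This proves the claim.

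By the claim and completeness, $\phi$ maps $\m^2\Omega_R$ isomorphically onto $t^{-1}\m^3$. Here the image is contained in $t^{-1}\m^3$ because
\[
\phi(dx_v)=v+(r-2)q(v)t^{r-3}\quad\text{and}\quad t^{r-1}E\ps t\subseteq t^{-1}\m^3.
\]
Thus $\ker\phi$ has finite length and equals $\tau(\Omega_R)$. It is isomorphic to the kernel of the induced map
\[
\Omega_R/\m^2\Omega_R\longrightarrow E\ps t/t^{-1}\m^3.
\]
As $\phi_1$ is bijective and $t^{-1}\m^3\subseteq t^2E\ps t$, this kernel is contained in $\ker\phi_2$. The Jacobian presentation gives $M_2\cong(\Sym^2V/J_2)\oplus\bigwedge^2V$, so $\ker\phi_2=\bigwedge^2V$. Finally,
\[
\phi(x_u\,dx_v-x_v\,dx_u)=(r-3)\big(u\,q(v)-v\,q(u)\big)t^{r-2},
\]
and for $f\in E$ we have $ft^{r-2}\in t^{-1}\m^3$ if and only if $f\in V^{r-1}$.
\end{proof}

\subsection{Functions on a set of subspaces}
Let $N$ be a finite vector space over $\FF_2$. Let $\cX$ be a nonempty set of subspaces of $N$, and let $E=\kk^\cX$. For a subspace $L\subseteq N$, let $b_L\in E$ be the function with value $1$ on the members of $\cX$ containing $L$, and $0$ on the others. For $a\in N$ put $p_a=b_{\langle a\rangle}$. Then $p_0=1$ and $b_Lb_{L'}=b_{L+L'}$.

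The following lemma and its proof come from \cite[Lemma 4.5 and Proposition 5.2]{Lop}, which adapt \cite[Lemma 3.1]{Gao}.

\begin{lemma}\label{cubic}
Let $V$ be the span of the $p_a$, $a\in N$, and let $G=\bigoplus V^jt^j$. If $6\neq0$ in $\kk$, then $\nabla_G$ is surjective.
\end{lemma}

\begin{proof}
The space $\FF_2^3$ has $28$ unordered bases. There are also $28$ pairs $(u,\varphi)$ consisting of a vector and a linear form with $\varphi(u)=1$. To a function $f$ on such pairs attach the function $Mf$ on bases given by
\[
(Mf)(\{u_1,u_2,u_3\})=\sum_i f(u_i,u_i^*),
\]
where $(u_i^*)$ is the dual basis. We show that the square matrix $M$ is invertible over $\kk$.

Fix a basis $\mathcal B$. Let $w$ be its sum and $\psi$ the sum of its dual basis, so that $\psi(w)=1$. Let $f(u,\varphi)$ be $1$ if $\psi(u)=\varphi(w)=1$, and $0$ otherwise. For any basis $(u_i)$, the number of $i$ with $\psi(u_i)=u_i^*(w)=1$ is odd, since $\sum\psi(u_i)u_i^*(w)=\psi(w)$. It is $3$ exactly when the $u_i$ are the three vectors other than $w$ on which $\psi=1$, that is, exactly for $\mathcal B$. So the image of $M$ contains $1+2\delta_{\mathcal B}$. It also contains the constant $3$. Hence $M$ is invertible.

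Now let $\lambda:\FF_2^3\to N$ be linear, and let $f(u,\varphi)$ be the class of $b_{\lambda(\ker\varphi)}\otimes p_{\lambda u}$ in $\coker\nabla_G$. The value of $Mf$ at $(u_i)$ is the class of $\nabla_G(p_{\lambda u_1}p_{\lambda u_2}p_{\lambda u_3})$, which is zero. Hence $f=0$. As $\lambda$ is arbitrary, every $p_ap_b\otimes p_c$ lies in the image of $\nabla_G$.
\end{proof}

\section{Main Results}\label{main}

\subsection{Nonzero torsion}

\begin{proof}[Proof of Theorem~\ref{A}]
We use Notation~\ref{invariants}. Proposition~\ref{count} and Lemma~\ref{kappa} give
\begin{equation}\label{basic}
\ell(\tau(\Omega_R))\geq\binom\nu2+\rho-\ell(\m_A^4).
\end{equation}
Since $\rho\geq\nu-\mu$ by Lemma~\ref{rho}, we obtain
\begin{equation}\label{withmu}
\ell(\tau(\Omega_R))\geq\binom n2-\mu-\ell(\m_A^4).
\end{equation}
The surjection $(\m^4+x\m^2)/x\m^2\to\m_A^4$ has kernel $x((\m^4:x)+\m^2)/x\m^2$, of length $\mu$. So \eqref{withmu} is \eqref{bound}.

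(1) Here $\ell(\m_A^4)\leq s(R)<\binom n2$. If $\mu=0$, we are done by \eqref{withmu}. Otherwise there is $y\in\m\setminus\m^2$ with $xy\in\m^4\subseteq\cC_R+x\m^2$. After changing $y$ by an element of $\m^2$, we have $xy\in\cC_R\cap\m^3$. Since $x^2\notin\m^3$, the elements $x,y$ are linearly independent modulo $\m^2$.

The ring $\overline R$ is a product of power series rings over fields of characteristic $0$. Integrating in each factor, we find $f\in xy\overline R\subseteq\cC_R$ with $df=y\,dx$ in $\Omega_{\overline R}$. So $y\,dx-df$ is a torsion element of $\Omega_R$. It is nonzero, because \eqref{wedge} sends it to $\bar y\wedge\bar x\neq0$.

(2) Here $\ell(\m_A^4)\leq s(R)\leq\binom\nu2+1$, and $\rho\geq2$ by Lemma~\ref{rho}. Apply \eqref{basic}.

(3) Put $h=\dim\m_A^2/\m_A^3$. As $A$ is Gorenstein and $\m_A^7=0$, duality gives
\[
\ell(\m_A^4)\leq\ell(0:_A\m_A^3)=1+\nu+h,\qquad \ell(\m_A^5)\leq\ell(0:_A\m_A^2)=1+\nu.
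\]
We also have $\dim\ker\nabla-\dim\coker\nabla=\binom{\nu+2}3-\nu h$. The two inequalities of Lemma~\ref{kappa} therefore yield
\[
\kappa-\dim\coker\nabla\leq1+\nu+\min\Big\{h,\ \binom{\nu+2}3-\nu h\Big\}\leq1+\nu+\frac{\nu(\nu+2)}6.
\]
The last step bounds the minimum by the average with weights $\nu$ and $1$. By Proposition~\ref{count} and Lemma~\ref{rho},
\[
\ell(\tau(\Omega_R))\geq\binom\nu2+2-(1+\nu)-\frac{\nu(\nu+2)}6=\frac{2\nu^2-11\nu+6}6.
\]
This is positive for $\nu\geq5$.

(4) Now $\ell(\m_A^4)\leq\ell(0:_A\m_A^2)=1+\nu$. If $n\geq4$, then \eqref{basic} gives $\ell(\tau(\Omega_R))\geq\binom\nu2+1-\nu>0$. If $n\leq3$, then $R$ is Gorenstein of codimension at most two, hence a reduced complete intersection. So $\Omega_R$ has projective dimension at most one. If it were torsion-free, it would be free by the Auslander--Buchsbaum formula, forcing $n=1$.
\end{proof}

\begin{remark}
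If $\gr_\m R$ is Cohen--Macaulay, then $\mu=0$. In that case the hypothesis $\m^4\subseteq(\cC_R,x)$ of \cite{HMM} gives $\ell(\tau(\Omega_R))\geq\binom n2-s(R)$ by \eqref{withmu}. The rings constructed next have Cohen--Macaulay tangent cones and attain this bound. They also attain \eqref{bound}, since they have $\mu=0$ and $\ell(\m_A^4)=s(R)$.
\end{remark}

\subsection{Rings with conductor $\m^4$}
The idea is to give each pair of generators its own small set of branches, indexed by the $67$ subspaces of a copy of $\FF_2^4$.

\begin{lemma}\label{packing}
Let $N=\FF_2^m$ with $m\geq16$. For each two-element subset $\pi$ of $N$ one can choose a $4$-dimensional subspace $U_\pi\supseteq\pi$ so that $\dim(U_\pi\cap U_{\pi'})\leq2$ whenever $\pi\neq\pi'$.
\end{lemma}

\begin{proof}
We use Haxell's theorem \cite{Haxell}: if the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

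Take as vertices the pairs $(\pi,U)$ with $\pi\subseteq U$ and $\dim U=4$, with one class for each $\pi$. Join $(\pi,U)$ to $(\pi',U')$ if $\pi\neq\pi'$ and $\dim(U\cap U')\geq3$. Put $n=2^m$. Each $U$ has $15$ hyperplanes, each hyperplane lies in fewer than $n/8$ subspaces $U'$, and each $U'$ contains $120$ pairs. So we may take $\Delta=225n$. Every $\pi$ lies in a $2$-dimensional subspace, which in turn lies in $(n-4)(n-8)/96$ subspaces of dimension $4$. This number exceeds $450n$ when $n\geq2^{16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose the $U_\pi$ as in Lemma~\ref{packing}. Let $\cS$ be a set of $s$ two-element subsets of $N$ which includes $\{0,a\}$ for every $a\neq0$. Let $\cX$ consist of all subspaces of the $U_\pi$ with $\pi\in\cS$. Take $E=\kk^\cX$, and let $V$ be the span of the $p_a$.

The functions $b_L$ with $L\in\cX$ form a basis of $E$, by triangularity, and $b_L=0$ for $L\notin\cX$. The space $V^j$ is spanned by the $b_L$ with $\dim L\leq j$. Hence the $n$ functions $p_a$ form a basis of $V$, we have $V^4=E$, and the $b_{U_\pi}$ with $\pi\in\cS$ form a basis of $E/V^3$.

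Let $L\in\cX$, and choose $\pi\in\cS$ with $L\subseteq U_\pi$. By M\"obius inversion in the lattice of subspaces, the coefficient of $b_{U_\pi}$ in the indicator function of the point $L$ is $(-1)^c2^{\binom c2}\neq0$, where $c=4-\dim L$. So $V^3$ contains no such indicator function, and hence no nonzero ideal of $E$.

For $U=U_\pi$ with $\pi\in\cS$, and for $a\in U$, put
\[
g_{U,a}=\delta_{a,0}\,b_U-\frac18\sum_{0\neq\varphi\in U^*}(-1)^{\varphi(a)}\,b_{\ker\varphi}.
\]
We claim that
\begin{equation}\label{dual}
p_c\,g_{U,a}\equiv\delta_{a,c}\,b_U\pmod{V^3}\qquad\text{for all }c\in N.
\end{equation}
Suppose first that $c\notin U$. Then $U+\langle c\rangle\notin\cX$. By Lemma~\ref{packing}, the $4$-dimensional spaces $\ker\varphi+\langle c\rangle$ are not in $\cX$ either. So $p_cg_{U,a}=0$. If $c\in U$, then modulo $V^3$ the product $p_cg_{U,a}$ is $b_U$ times
\[
\delta_{a,0}-\frac18\sum_{\varphi(c)=1}(-1)^{\varphi(a)}.
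\]
For $c=0$ the sum is empty. For $c\neq0$ it equals $8$ if $a=0$, $-8$ if $a=c$, and $0$ otherwise. This proves \eqref{dual}.

Order $N$ totally, and let $\sgn(a,b)$ be $1$ if $a<b$ and $-1$ if $a>b$. Define
\[
q(p_b)=\sum_{a\,:\,\{a,b\}\in\cS}\sgn(a,b)\,g_{U_{\{a,b\}},\,a}.
\]
By \eqref{dual}, modulo $V^3$ the product $p_a\,q(p_b)$ equals $\sgn(a,b)\,b_{U_{\{a,b\}}}$ if $\{a,b\}\in\cS$, and zero otherwise. Thus \eqref{skew} holds with $r=4$, and $\Theta$ has rank $s$. By Lemma~\ref{cubic} and Proposition~\ref{criterion}, the ring $R(V,q)$ has all the stated properties. Its tangent cone $G$ is reduced of dimension one, hence Cohen--Macaulay.
\end{proof}

The Artinian Berger conjecture of \cite{CGW} asserts that a subalgebra $A$ of a finite-dimensional principal ideal algebra $B$ is itself a principal ideal algebra if $\Omega_A\to\Omega_B$ is injective. It holds for local $A$ with $\m_A^3=0$ by \cite[Theorem 2.11]{CGW}, and the counterexample in \cite{Gao} has $\m_A^{31}\neq0$. We can now close this gap.

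\begin{corollary}
In characteristic $0$, the Artinian Berger conjecture fails for a local algebra $A$ with $\m_A^4=0$.
\end{corollary}

\begin{proof}
Take $R$ as above with $s=\binom n2$, and let $A=R/\m^4\subseteq B=E[t]/(t^4)$. Suppose that $\omega\in\Omega_R$ maps to zero in $\Omega_B$. Its image in $E\ps t\,dt$ lies in $t^3E\ps t\,dt$, so it equals $df$ for some $f\in t^4E\ps t=\m^4$. As $\Omega_R$ is torsion-free, $\omega=df$. So $\omega$ vanishes in $\Omega_A$.
\end{proof}

\subsection{A complete local domain}
The ring $R(V,q)$ is a domain exactly when $E$ is a field. We therefore need a configuration on which a Galois group acts transitively. As in \cite{Gao}, the generators will be indexed by binary matrices of rank at most one, but the points will now form a group.

Let $N_1=\FF_2^7$, $N_2=\FF_2^{40}$ and $\Phi=N_1^*\setminus\{0\}$. Put $\Gamma=\FF_2^\Phi\times\FF_2^{93}$, a space of dimension $127+93=220$. Write $g_\varphi$ for the coordinate of $g\in\Gamma$ at $\varphi\in\Phi$.

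\begin{lemma}\label{random}
There is a linear map $\gamma=(\varepsilon,\varepsilon'):N_1\otimes N_2\to\FF_2^\Phi\times\FF_2^{93}$ such that:
\begin{enumerate}
\item $\varepsilon$ is injective on the set of tensors of rank at most one;
\item $\gamma(\ker\varphi\otimes N_2)=\{g\in\Gamma:g_\varphi=0\}$ for every $\varphi\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose forms $\psi_\varphi\in N_2^*$ and the $93$ coordinates of $\varepsilon'$ uniformly and independently at random. Put $\varepsilon_\varphi=\varphi\otimes\psi_\varphi$.

If (1) fails, then $\varepsilon$ kills a tensor of rank one or two. A tensor of rank one has nonzero contraction with $64$ of the forms $\varphi$, and a tensor of rank two with $96$. They are killed with probabilities $2^{-64}$ and $2^{-96}$. There are fewer than $2^{47}$ and $2^{93}$ such tensors, respectively. So (1) fails with probability less than $2^{-17}+2^{-3}$.

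Fix $\varphi$. Condition (2) for $\varphi$ says that the $219$ coordinates of $\gamma$ other than $\varepsilon_\varphi$ are linearly independent on the $240$-dimensional space $\ker\varphi\otimes N_2$. A given relation involving a coordinate of $\varepsilon'$ holds with probability $2^{-240}$. These relations contribute at most $2^{-21}$ in total.

Any other relation is indexed by a nonempty subset of $\Phi\setminus\{\varphi\}$. The restrictions of its members to $\ker\varphi$ are nonzero, and they span a space $D$ of some dimension $d$ with $1\leq d\leq6$. The corresponding sum of coordinates is uniformly distributed on $D\otimes N_2^*$, so it vanishes with probability $2^{-40d}$. There are at most $2^{6d}$ choices of $D$, and for each there are at most $2^{2(2^d-1)}\leq2^{21d}$ subsets. These relations contribute at most $\sum_{d\geq1}2^{-13d}<2^{-12}$.

The total probability of failure is less than $2^{-17}+2^{-3}+127(2^{-21}+2^{-12})<1$.
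\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $\gamma$ as in Lemma~\ref{random}. It is surjective by (2). Let $T\subseteq\Gamma$ be the image of the tensors of rank at most one. Then $0\in T$ and
\[
n:=|T|=1+127(2^{40}-1)<2^{47}.
\]
Every tensor has rank at most $7$, so every element of $\Gamma$ is a sum of seven elements of $T$. A tensor has rank at most $6$ if and only if it lies in some $\ker\varphi\otimes N_2$. By (2), the elements of $\Gamma$ which are not sums of six elements of $T$ form the set
\[
H=\{g\in\Gamma:g_\varphi=1\text{ for all }\varphi\in\Phi\}.
\]
Since $|H|=2^{93}>\binom n2$, we can choose distinct elements $h_{\{a,b\}}\in H$ indexed by the two-element subsets of $T$.

Let $E$ be the field obtained from $\kk$ by adjoining square roots of $220$ independent square classes. For $\kk=\mathbb Q$ one can use the first $220$ primes. The products of these square roots form a basis $(z_g)_{g\in\Gamma}$ of $E$ with $z_0=1$ and $z_gz_{g'}\in\kk^\times z_{g+g'}$. Let $V$ be the span of the $z_a$ with $a\in T$. Then $V^7=E$, and $V^6$ is spanned by the $z_g$ with $g\notin H$.

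We check that $\nabla_G$ is surjective, which may be done over $\overline\kk$. There $E$ becomes the algebra of functions on the dual space $\Gamma^*$, and $z_g$ becomes a nonzero multiple of $\chi_g:\xi\mapsto(-1)^{\xi(g)}$. For $\xi\in\Gamma^*$, regard $\xi\circ\gamma$ as a linear map $N_1\to N_2^*$. Taking graphs identifies $\Gamma^*$ with a set $\cX$ of subspaces of $N=N_1\oplus N_2^*$. On this set,
\[
\chi_{\gamma(u\otimes v)}=\sum_{y\in N_2^*}(-1)^{y(v)}p_{(u,y)},\qquad
p_{(u,y)}=2^{-40}\sum_{v\in N_2}(-1)^{y(v)}\chi_{\gamma(u\otimes v)}.
\]
So $V\otimes\overline\kk$ is the span of the $p_{(u,y)}$, and Lemma~\ref{cubic} applies.

Order $T$ totally, and define
\[
q(z_b)=\sum_{a\in T\setminus\{b\}}\sgn(a,b)\,\frac{z_{h_{\{a,b\}}}}{z_a}.
\]
For $h\in H$ and $a,c\in T$, Lemma~\ref{random}(1) shows that $h+a+c\in H$ if and only if $a=c$. Hence, modulo $V^6$,
\[
z_b\,q(z_b)\equiv0,\qquad z_c\,q(z_b)\equiv\sgn(c,b)\,z_{h_{\{c,b\}}}\quad(c\neq b).
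\]
Thus \eqref{skew} holds with $r=7$, and $\Theta$ is injective. By Proposition~\ref{criterion}, the ring $R=R(V,q)$ has embedding dimension $n>1$, conductor $\m^7$ and torsion-free $\Omega_R$. It is a domain because it is contained in $E\ps t$.
\end{proof}

\begin{remark}\label{open}
The domain of Theorem~\ref{C} splits into $2^{220}$ branches over $\overline\kk$, and the rings of Theorem~\ref{B} are not domains. So our examples do not decide Berger's conjecture for subrings of $\kk\ps t$ with $\kk$ algebraically closed, which is the setting of \cite{HMM}. Nor do they decide whether the bound on $s(R)$ in Theorem~\ref{A}(1) can be relaxed in that setting. They do show that an argument relaxing it cannot apply to all reduced rings, and that a proof of the conjecture there must use more than the absence of zerodivisors. We also do not know whether the conjecture holds for all Gorenstein rings.
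\end{remark}

\begin{thebibliography}{99}

\bibitem{Berger63}
{\sc R.~Berger}, {\em Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z., 81 (1963), pp.~326--354.

\bibitem{Berger94}
{\sc R.~W. Berger}, {\em Report on the torsion of the differential module of an algebraic curve}, in Algebraic Geometry and its Applications, Springer, 1994, pp.~285--303.

\bibitem{CGW}
{\sc G.~Corti\~nas, S.~C. Geller, and C.~A. Weibel}, {\em The Artinian Berger conjecture}, Math. Z., 228 (1998), pp.~569--588.

\bibitem{Gao}
{\sc Y.~Gao}, {\em Counterexamples to Berger's conjecture and its Artinian analogue}, arXiv:2612.33754.

\bibitem{Guttes}
{\sc K.~G\"uttes}, {\em Zum Torsionsproblem bei Kurvensingularit\"aten}, Arch. Math. (Basel), 54 (1990), pp.~499--510.

\bibitem{Haxell}
{\sc P.~E. Haxell}, {\em A note on vertex list colouring}, Combin. Probab. Comput., 10 (2001), pp.~345--347.

\bibitem{Herzog78}
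{\sc J.~Herzog}, {\em Ein Cohen-Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul}, Math. Z., 163 (1978), pp.~149--162.

\bibitem{HMM}
{\sc C.~Huneke, S.~Maitra, and V.~Mukundan}, {\em Torsion in differentials and Berger's conjecture}, Res. Math. Sci., 8 (2021), Paper No.~60; arXiv:2201.13002.

\bibitem{Kunz}
{\sc E.~Kunz}, {\em K\"ahler differentials}, Advanced Lectures in Mathematics, Vieweg, Braunschweig, 1986.

\bibitem{Lop}
{\sc V.~Lopatkin}, {\em Jets, differential constants and vector fields on fat points: Counterexamples to Christophersen's conjecture}, arXiv:2612.44121.

\bibitem{MM}
{\sc S.~Maitra and V.~Mukundan}, {\em Valuations and nonzero torsion in module of differentials}, Bull. Sci. Math., 187 (2023), 103287.

\bibitem{Scheja}
{\sc G.~Scheja}, {\em Differentialmoduln lokaler analytischer Algebren}, Schriftenreihe Math. Inst. Univ. Fribourg, Heft 2, 1970.

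\bibitem{Ulrich81}
{\sc B.~Ulrich}, {\em Torsion des Differentialmoduls und Kotangentenmodul von Kurvensingularit\"aten}, Arch. Math. (Basel), 36 (1981), pp.~510--523.

\end{thebibliography}
\end{document}
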